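# Rotating black hole immersed in a collisionless dark matter spike: an exact Einstein–Vlasov solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic metrics for a rotating black hole in a dark matter spike have so far had effective sources, read off from the Einstein tensor. We give an explicit metric whose source is proved to be a gas of collisionless particles. It is exactly Kerr inside the inner edge $r_0$ of the spike, has a Carter constant, and includes the full self-gravity of a prescribed density profile. We construct a nonnegative distribution function, supported on bound orbits, that solves the Einstein–Vlasov system in this metric exactly. For power-law spikes of slope $2<\alpha\le5/2$, which include the Gondolo–Silk slopes, this holds under a mild bound on the density when $r_0\ge8M$ and $a^2\le c_\alpha Mr_0$, where $c_\alpha>0$ depends only on $\alpha$. Every spin up to extremality is therefore covered once $r_0/M$ is large enough. Within this family of metrics, rotating collisionless solutions exist up to slope $8/3$ and no further. The event horizon, ergosphere and singularity are those of Kerr.

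## I. Introduction

A black hole (BH) that grows slowly inside a halo of cold dark matter (DM) compresses the halo into a spike. Gondolo and Silk (GS) derived the profile [1]. The relativistic calculation was later done for Schwarzschild [2] and Kerr [3] BHs. These works treat the DM as test particles. Predictions for shadows and gravitational waves also require the effect of the spike on the metric.

Xu et al. [4] proposed such a metric. They built a static metric from the rotation curve of the spike and rotated it with the Newman–Janis algorithm. Their approximation imposes $g_{tt}g_{rr}=-1$ on the static metric. This forces $p_r=-\rho$, which no gas of particles can have (see also [5]). Static metrics that avoid this problem have since been obtained from the Tolman–Oppenheimer–Volkoff equations [6, 7] and from Einstein clusters [8, 9].

Rotation is harder. Fernandes and Cardoso found numerical solutions with an anisotropic fluid [10]. Yue, Zhao and Qian gave an analytic metric with a Kerr cavity [11], and Fathi showed that it violates the null energy condition far out when the halo mass is finite [12]. Shen et al. modified its frame dragging to remove this defect [13]. None of these works gives a distribution function, and energy conditions do not guarantee that one exists. On the kinetic side, Jabiri proved that Einstein–Vlasov solutions bifurcate from Kerr [14], but the matter is a weak shell and the metric is not explicit. Xiong, Li and Chen computed the metric response to a spike numerically, at first order in its density [15].

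Here we obtain what is, to our knowledge, the first explicit rotating BH metric that solves the Einstein–Vlasov system with a spike. The metric belongs to Carter's separable class [16], and we normalize time in a Kerr cavity as in [11]. Populating the orbits of a separable field by Abel inversion is an idea from Newtonian Stäckel galaxy models [17]. The new step is to carry out this inversion in general relativity, where all the stresses and the momentum density must be matched, and to prove that the result is nonnegative.

Section II specifies the spike and Sec. III the static metric. Section IV gives the rotating metric and the main theorem, which is proved in Sec. V. Section VI describes the BH, and Sec. VII is the summary. We use geometrized units.

## II. Dark matter spike around the black hole

The profile used in [4] is

$$\rho=\rho_{\rm R}\Big(1-\frac{r_0}{r}\Big)^3\Big(\frac{r}{R_{\rm sp}}\Big)^{-\alpha},\qquad r\ge r_0=2kM,\tag{1}$$

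with $\rho=0$ for $r<r_0$. Here $M$ is the BH mass, and $k=4$ for the GS spike. We allow a wider class. Put $\xi=\ln(r/r_0)$, $D=d/d\xi$ and $h=1-r_0/r$, and write

$$\sigma\equiv8\pi r^2\rho=h^3S,\qquad m=M+\frac12\int_{r_0}^r\sigma\,dr,\qquad U=\int_0^\xi\sigma\,d\xi,\tag{2}$$

where $S$ is smooth and positive on $[r_0,\infty)$. Fix $B\ge1$ and $\kappa<1/6$. We call the spike *admissible* if, for $r\ge r_0$,

$$\frac mr\le\kappa,\qquad S\le B\frac mr,\qquad U\le B,\qquad |D^jS|\le BS\quad(1\le j\le4).\tag{3}$$

These conditions do not require weak self-gravity. Throughout, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and those called $C$, depend only on $B$ and $\kappa$.

The spin $a$ enters through one number,

$$\delta=\sup_{r>r_0}\,\varepsilon J,\qquad \varepsilon=\frac{|a|}{\sqrt{mr}},\qquad J=\frac{U}{h^4S}.\tag{4}$$

Keeping only the last interval of length $\min(\xi/2,1)$ in the integral $U$ gives $J\gtrsim1$. Hence $\varepsilon\lesssim\delta$.

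**Lemma 1.** Suppose that $r_0\ge8M$, $S\le1/4$, $r_0S(r_0)\le M$ and $D\ln S\le2$, and that the last two conditions in (3) hold with $B\ge128$. Then the spike is admissible with $\kappa=1/8$. If also $D\ln S\ge-1/2$, then

$$\delta\le\frac{2|a|}{\sqrt{Mr_0}}.\tag{5}$$

*Proof.* We have $m\le M+(r-r_0)/8\le r/8$. For $r\le4r_0$ we have $rS\le64M$. For $r\ge4r_0$, the shell $[r/2,r]$ alone gives $m\ge rS/128$. Under the last assumption,
$$U\le h^3S\int_0^\xi e^{u/2}du\le2h^4S\sqrt{r/r_0},$$
and (5) follows from $m\ge M$. ∎

## III. Static black hole in the spike

We start from

$$ds^2=-F\,dt^2+\frac{dr^2}{G}+r^2d\Omega^2,\qquad G=1-\frac{2m}{r},\tag{6}$$

with $F=G=1-2M/r$ for $r\le r_0$. We choose the radial pressure to be

$$P\equiv8\pi r^2p_r=\beta h^4Y,\qquad Y=\frac{Sm}{2(r-2m)},\tag{7}$$

where $\beta>0$ is a small constant. The case $\beta=0$ would be an Einstein cluster. With $\tilde m=m+rP/2$, the remaining field equations are

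$$D\ln F=\frac{2\tilde m}{r-2m},\qquad 8\pi r^2p_t=\frac{DP}{2}+\frac{(\sigma+P)\tilde m}{2(r-2m)}.\tag{8}$$

Thus $F$ is given by one quadrature. For the profile (1) with rational $\alpha\in(2,3)$, the integrand is a rational function of a root of $r$, so $F$ is elementary.

The difference between $F$ and $G$ is described by

$$\lambda^2\equiv1-\eta\equiv\frac GF=\exp\Big(-\int_0^\xi\frac{\sigma+P}{G}\,d\xi\Big),\qquad D\eta=\frac{\sigma+P}{F}.\tag{9}$$

Let $v^2=m/r$. Since $Dm=r\sigma/2$, conditions (3) give $|D^jm|\lesssim m$ for $j\le4$. For small $\beta$ it follows that

$$\begin{gathered}F\asymp1,\qquad DF\asymp v^2,\qquad Y\asymp Sv^2,\\ |D^jF|\lesssim v^2,\quad |D^jY|\lesssim Y\quad(1\le j\le4),\\ |D^j\eta|\lesssim Jh^{4-j}S\quad(0\le j\le2).\end{gathered}\tag{10}$$

A circular orbit of (6) has angular momentum $\ell_c$, energy $E_c$ and local speed $V$ given by

$$\ell_c^2=\frac{r^2\tilde m}{r-2m-\tilde m},\qquad E_c^2=F\Big(1+\frac{\ell_c^2}{r^2}\Big),\qquad V^2=\frac{F\ell_c^2}{r^2E_c^2}=\frac{\tilde m}{r-2m}.\tag{11}$$

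Because $\kappa<1/6$, these orbits are uniformly stable:

$$D\ln\ell_c^2=\frac{r-6m}{r-3m}+\frac{r\,Dm}{m(r-3m)}+O(\beta)\asymp1.\tag{12}$$

## IV. Rotating black hole in the spike

Put $s=\sin^2\theta$, $z=a^2\cos^2\theta$, $\Sigma=r^2+z$, $X=r^2+a^2$ and $\Delta=r^2F+a^2$. The rotating metric is

$$ds^2=-\frac{\Delta}{\Sigma}(dt-as\,d\phi)^2+\frac{F\,\Sigma}{G\,\Delta}dr^2+\Sigma\,d\theta^2+\frac{s}{\Sigma}(X\,d\phi-a\,dt)^2.\tag{13}$$

It is of class $C^3$ across $r=r_0$. It reduces to (6) at $a=0$ and is exactly Kerr for $r\le r_0$. Setting $F=G$ would give the form used in [4]. It differs from the metric of [11] through $p_r>0$ and through $g_{rr}$, which is $\Sigma/(r^2G+a^2)$ there.

We use the orthonormal frame

$$e_0=\frac{X\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}},\quad e_1=\lambda\sqrt{\frac\Delta\Sigma}\,\partial_r,\quad e_2=\frac{\partial_\theta}{\sqrt\Sigma},\quad e_3=\frac{\partial_\phi+as\,\partial_t}{\sqrt{s\Sigma}}.\tag{14}$$

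The Einstein equations (see the Appendix) require

$$\begin{aligned}
8\pi T^{11}&=\frac{r^2P}{\Sigma^2}+\frac{\eta(1-F)r^2z}{\Sigma^3},& T^{11}+T^{22}&=\frac{r^2(p_r+p_t)}{\Sigma},\\
8\pi(T^{00}+T^{11})&=\Delta\Big(\frac{D\eta}{\Sigma^2}+\frac{2\eta z}{\Sigma^3}\Big),& 8\pi(T^{33}-T^{22})&=\frac{2\eta r^2a^2s}{\Sigma^3},\\
8\pi T^{03}&=-\frac{a\sin\theta\sqrt\Delta\,(2\eta+D\eta)}{2\Sigma^2},
\end{aligned}\tag{15}$$

with all other components zero. By (4) and (10), $T^{00}=\rho\,[1+O(\delta^2)]$, so the metric contains the prescribed spike.

Collisionless matter is described by a function $f\ge0$ on the unit mass shell that is constant along geodesics. Its stress tensor is $T^{AB}=\int f\,w^Aw^B\,d^3w/w^0$, where $w^A$ is the four-velocity [18].

**Theorem.** There are constants $\beta_0,\delta_0>0$, depending only on $B$ and $\kappa$, with the following property. Let the spike be admissible, let $|a|\le M$, and suppose that

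$$0<\beta\le\beta_0,\qquad \delta\le\delta_0\sqrt\beta.$$

Then there is a nonnegative, locally integrable distribution function, constant along geodesics and supported on bound orbits in $r\ge r_0$, whose stress tensor is exactly (15). Together with (13), it solves the Einstein–Vlasov system.

The main cases are as follows.

(1) *Power-law spikes.* Take (1) with $2<\alpha\le5/2$, $k\ge4$ and $8\pi r_0^3\rho_{\rm R}(R_{\rm sp}/r_0)^\alpha\le M$. This includes the cold DM slope $7/3$. Lemma 1 applies with $B$ depending only on $\alpha$. With $\beta=\beta_0$, the metric is a solution whenever $a^2\le c_\alpha Mr_0$, where $c_\alpha=\delta_0^2\beta_0/4$.

(2) *Range of spins.* For the GS edge $k=4$, case (1) gives all spins with $a^2\le\min(8c_\alpha,1)M^2$. For $k\ge\max(4,1/(2c_\alpha))$ it gives every spin $|a|\le M$.

(3) *Shallow spikes.* For $\alpha=3/2$, multiply (1) by the envelope $(1+r/R_{\rm sp})^{3/2-\alpha_{\rm out}}$, with $2<\alpha_{\rm out}\le5/2$ and $R_{\rm sp}\ge r_0$. If $k\ge4$, $S\le1/4$ and $r_0S(r_0)\le M$, Lemma 1 applies with $B$ depending only on $\alpha_{\rm out}$. Conclusions (1) and (2) then carry over.

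(4) *Steep spikes.* Here there is a sharp threshold.

**Proposition.** Take (1) with $k\ge4$ and the density bound of case (1). If $2<\alpha\le8/3$, the metric (13) with $\beta=\beta_0$ has a collisionless source for all sufficiently small $|a|$. If $\alpha>8/3$ and $a\ne0$, it has no collisionless source for any $0<\beta\le\beta_0$.

*Proof.* The spike is admissible by Lemma 1. For $2<\alpha<3$, the ratio $J/\sqrt{mr}$ is bounded near $r_0$ and behaves like $r^{3\alpha/2-4}$ at infinity. So $\delta/|a|$ is finite when $\alpha\le8/3$, and the Theorem applies.

Now let $\alpha>8/3$ and choose $\alpha'$ with $8/3<\alpha'<\min(\alpha,3)$. By (15), $T^{00}=O(r^{-\alpha'})$ and $T^{33}=O(r^{2-2\alpha'})$, so $T^{00}T^{33}=o(r^{-6})$. Since $\eta$ has a positive limit, $r^3T^{03}$ has a nonzero limit on the equator. This contradicts the Cauchy–Schwarz inequality $(T^{03})^2\le T^{00}T^{33}$, which holds for every $f\ge0$. ∎

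The $r^{-3}$ momentum tail used here is the one found by Fathi [12] for the metric of [11]. The Theorem shows that particles can carry this tail when the spike falls off slowly enough.

## V. Distribution function of the spike

We match $T^{11}$, $T^{22}$ and $T^{03}$ with two families of orbits. A mildly eccentric family supplies most of the radial pressure, and a nearly spherical family supplies most of the mass. Conservation then fixes $T^{00}$ and $T^{33}$.

### A. Bound orbits

The Hamilton–Jacobi equation of (13) separates. A particle with energy $E$, axial angular momentum $L$ and Carter constant $\mathcal K$ has

$$\begin{gathered}\sqrt\Sigma\,w^A=\Big(\frac{XE-aL}{\sqrt\Delta},\ \pm\sqrt{\frac R\Delta},\ \pm\sqrt\Theta,\ \frac{L-aEs}{\sqrt s}\Big),\\ R=(XE-aL)^2-\Delta(r^2+\mathcal K),\qquad \Theta=\mathcal K-z-\frac{(L-aEs)^2}{s}.\end{gathered}\tag{16}$$

Introduce $\ell>0$ and an inclination label $c\in[-1,1]$ through $L=c\ell$ and $\mathcal K=\ell^2-2aEc\ell+a^2[1-c^2(1-E^2)]$. Then

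$$s\Theta=(s-c^2)Q(s),\qquad Q(s)=\ell^2+a^2(1-E^2)s,\tag{17}$$

$$\frac R{r^4}=E^2-F\Big(1+\frac{\ell^2}{r^2}\Big)+\frac{(1-F)(\mathcal K-\ell^2)-a^2(1-E^2)(2-c^2)}{r^2}-\frac{a^2(1-c^2)Q(1)}{r^4}.\tag{18}$$

We label an orbit by $c$, its pericenter $r_1=r_0e^{\xi_1}$ and its apocenter $r_1e^y$. Write $r=r_1e^u$ and $v_1=v(r_1)$. From now on $E_c$ and $\ell_c$ are evaluated at $r_1$.

**Lemma 2.** There is $y_0>0$ such that the following holds for small $\beta$ and $\delta$. For all $r_1\ge r_0$, $0\le y\le y_0$ and complex $|c|\le2$, one can choose $E$ and $\ell$ so that

$$R=r^4v_1^2\,u(y-u)\,\mathcal R\qquad(0\le u\le y).\tag{19}$$

The functions $E$, $\ell/\ell_c$ and $\mathcal R$ differ by $O(y+\delta)$ from $E_c$, $1$ and a number $\mathcal R_0(r_1)\asymp1$, respectively. They are smooth in $r_1$, holomorphic in $c$ and real for real $c$. Their $(u,y)$-derivatives up to second order are $O(1)$.

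*Proof.* Put $E^2=F(r_1)+v_1^2e$ and $\ell=r_1v_1l$. By (10) and (18),

$$H(u)\equiv\frac{R}{r^4v_1^2}=e-\Phi(u)-l^2\Psi(u)+O(\delta),\qquad\Phi=\frac{F(r)-F(r_1)}{v_1^2},\quad\Psi=F(r)e^{-2u}.$$

For bounded $u$, the functions $\Phi$ and $\Psi$ have four bounded derivatives, and $\Phi'\asymp-\Psi'\asymp1$. The error term is holomorphic in $(e,l,c)$ near the values found below, and it is $O(\delta)$ together with four $u$-derivatives.

Denote divided differences by square brackets, and impose $H(0)=H[0,y]=0$. For $a=0$ these equations are linear in $(e,l^2)$, with determinant $-\Psi[0,y]\asymp1$. Their solution is $l^2=-\Phi[0,y]/\Psi[0,y]\asymp1$ and $e=l^2\Psi(0)$. The implicit function theorem continues this solution to small $\delta$, uniformly in $r_1$, $y$ and $c$.

Equation (19) then holds with $\mathcal R=-H[0,y,u]$, which has two bounded derivatives. At $a=y=0$, using $\ell_c^2=-r_1^2v_1^2\Phi'/\Psi'$, we find

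$$\mathcal R_0=\tfrac12(\Phi''+l^2\Psi'')=\tfrac12\Phi'\,D\ln\ell_c^2.$$

This is $\asymp1$ by (12). ∎

We take $y_0$ and $\delta$ small enough that $\mathcal R$ and $Q/\ell_c^2$ stay close to $\mathcal R_0$ and $1$. Real labels with $|c|\le1$ then describe bound timelike geodesics.

### B. Stress of one family

Suppose $f$ depends only on the orbit. Changing the momentum variables to $(E,L,\mathcal K)$ gives

$$8\pi T^{AB}=\int\frac{\langle w^Aw^B\rangle\,d\mu}{\sqrt{R\,(s-c^2)\,Q}},\qquad d\mu=16\pi f\,dE\,dL\,d\mathcal K.\tag{20}$$

The integral runs over the orbits through the given point. The brackets average over the signs in (16), so $T^{03}$ is the only off-diagonal component.

Fix a smooth cutoff $\chi(y)\ge0$ that equals $1$ near $y=0$ and vanishes for $y\ge y_0/2$. A family with rate $N\ge1$ and amplitude $W(\xi_1,c)$ is defined by

$$d\mu=\frac{N}{\pi^2}\,\frac{r_1^2v_1\sqrt{\mathcal R_0}}{\ell_c}\,\chi(y)\,e^{-Ny}\,W(\xi_1,c)\,d\xi_1\,dy\,dc.\tag{21}$$

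For $y>0$ the radial turning points are simple, and $\partial(L,\mathcal K)/\partial(\ell,c)=-2Q(c^2)\ne0$. Hence $(\xi_1,y,c)$ are regular coordinates on the set of these orbits. Equation (21) therefore defines a function $f$ that is constant along geodesics and has the sign of $W$. We set $f=0$ on all other orbits.

Consider the three moments

$$M_1=8\pi\Sigma\,T^{11},\qquad M_2=8\pi\Sigma\,T^{22},\qquad M_3=8\pi V\Sigma\sin\theta\;T^{03},$$

and define

$$(A_j\varphi)(s)=\frac1\pi\int_0^\pi\varphi(\sqrt s\cos\psi)\sin^{2j}\psi\,d\psi,\qquad\gamma_\nu(u)=\frac{N^\nu u^{\nu-1}e^{-Nu}}{\Gamma(\nu)}.$$

Substitute $c=\sqrt s\cos\psi$, $\xi_1=\xi-u$ and $y=u+u'$ in (20). Then $N^2M_1$, $M_2$ and $M_3$ equal

$$\int_0^\xi du\int_0^\infty du'\,\gamma_\nu(u)\gamma_\nu(u')\,\chi(u+u')\,A_j\big[K_i\,W(\xi-u,\cdot)\big],\tag{22}$$

with $(i,\nu,j)=(1,\frac32,0)$, $(2,\frac12,1)$ and $(3,\frac12,0)$, respectively. The kernels are

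$$K_2=\frac{r_1^2\sqrt Q}{r^2\ell_c}\sqrt{\frac{\mathcal R_0}{\mathcal R}},\qquad K_1=\frac{r^4v_1^2\mathcal R}{4\Delta Q}K_2,\qquad K_3=\frac{V(XE-aL)(L-aEs)}{\sqrt\Delta\,Q}K_2.$$

By Lemma 2 they are holomorphic on the polydisc $|c|\le2$, $|s|\le8$, with two bounded $(u,y)$-derivatives. Using (11), we find there

$$K_1=\varpi+O(y+\delta),\qquad K_2=1+O(y+\delta),\qquad K_3=c+O(y+\delta),\tag{23}$$

where $\varpi(\xi_1)=r_1^2v_1^2\mathcal R_0/(4F(r_1)\ell_c^2)\asymp1$. Also, $K_3=0$ at $c=s=0$.

### C. Angular and radial inversion

Let $\mathcal A$ be the space of real series $W=\sum W_nc^n$ with norm $\sum|W_n|$. This norm bounds $|W|$ on $[-1,1]$. The operators $A_j$ annihilate odd powers, and

$$A_jc^{2n}=b_{jn}s^n,\qquad b_{0n}=4^{-n}\binom{2n}{n},\qquad b_{1n}=\frac{b_{0n}}{2n+2}.$$

Let $\mathcal Y_j$ be the space of series $\sum y_ns^n$ with norm $\sum|y_n|/b_{jn}$. Let $\mathcal Y_0^*\subset\mathcal Y_0$ consist of the series that vanish at $s=0$. The following two maps are isometric isomorphisms:

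$$A_0:\mathcal A_{\rm even}\to\mathcal Y_0,\qquad \mathbf A:\mathcal A\to\mathcal Y_1\oplus\mathcal Y_0^*,\quad\mathbf AW=(A_1W,\;A_0[cW]).$$

Since $b_{jn}\le4b_{j,n+1}$, multiplication by $s$ has norm at most $4$ on $\mathcal Y_j$. For a kernel $K(c,s)$ holomorphic on the polydisc, Cauchy's estimates therefore give

$$\|A_j[KW]\|\le\sup|K|\sum_{n,n'\ge0}2^{-n}8^{-n'}4^{n'}\,\|W\|=4\sup|K|\;\|W\|.\tag{24}$$

For the radial direction define

$$I_N^\nu\varphi(\xi)=\int_0^\xi\gamma_\nu(u)\varphi(\xi-u)\,du,\qquad\Lambda_N=1+D/N.$$

The operators $I_N^\nu$ preserve positivity, commute, and satisfy $I_N^\nu I_N^{\nu'}=I_N^{\nu+\nu'}$. Moreover $I_N^1\Lambda_N\varphi=\varphi$ if $\varphi(0)=0$.

**Lemma 3.** There are linear operators $\mathcal B_N$ and $\mathcal C_N$ such that

$$M_1=N^{-2}I_N^{3/2}\mathcal B_NW,\qquad(M_2,M_3)=I_N^{1/2}\mathcal C_NW.\tag{25}$$

At each $\xi$, the norms of $\mathcal B_NW-\varpi A_0W$ and $\mathcal C_NW-\mathbf AW$ are at most

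$$C(N^{-1}+\delta)\|W(\xi)\|+C\int_0^\xi(1+u)e^{-Nu}\|W(\xi-u)\|\,du.\tag{26}$$

*Proof.* Fix $\xi_1$, and let $\mathsf K(\xi_1,u)$ be the operator on $\mathcal A$ obtained by doing the $u'$-integral in (22). By (24), it has two bounded $u$-derivatives in operator norm. The mean of $u'$ is $\nu/N$. So by (23), $\mathsf K(\xi_1,0)$ differs by $O(N^{-1}+\delta)$ from $\varpi A_0$, $A_1$ or $A_0[c\,\cdot]$, respectively.

Let $\mathcal I^\nu$ be the Riemann–Liouville integral in $u$, and put $n=\nu+\frac12\in\{1,2\}$. We have

$$\mathcal I^{1/2}\Big[\frac{u^{\nu-1}\mathsf K(u)}{\Gamma(\nu)}\Big]=u^{n-1}\,\overline{\mathsf K(u\tau)}=u^{n-1}\mathsf K(0)+\mathcal I^n\mathcal E.$$

The bar is the average over $\tau\in[0,1]$ with weight $\tau^{\nu-1}(1-\tau)^{-1/2}$. The second equality is Taylor's formula, with $\mathcal E=\partial_u^n[u^{n-1}\overline{\mathsf K(u\tau)}]$ and $\|\mathcal E\|\lesssim1+u$. Since $\mathcal I^{1/2}$ is injective,

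$$\frac{u^{\nu-1}\mathsf K(u)}{\Gamma(\nu)}=\frac{u^{\nu-1}\mathsf K(0)}{\Gamma(\nu)}+\mathcal I^\nu\mathcal E.$$

Insert this in (22) and exchange the order of integration. The result is $I_N^\nu$ applied to

$$\mathsf K(\xi,0)W(\xi)+\int_0^\xi e^{-Nu}\,\mathcal E(\xi-u,u)\,W(\xi-u)\,du.$$

This proves (25) and (26). ∎

### D. Matching and positivity

By (15), the required values of $M_1$, $M_2$ and $M_3$ are

$$d_1=P-\frac{Pz}{\Sigma}+\frac{\eta(1-F)r^2z}{\Sigma^2},\qquad d_2=P+8\pi r^2p_t-d_1,\qquad d_3=-\frac{aVs\sqrt\Delta\,(2\eta+D\eta)}{2\Sigma}.$$

They are holomorphic for $|s|\le8$, and $d_3$ vanishes at $s=0$. Using (8), (10), $|a|/r=\varepsilon v$ and $\varepsilon J\le\delta$, we obtain

$$\begin{aligned}\|D^j(d_1-P)\|&\lesssim\varepsilon^2Jh^{4-j}Y\lesssim\delta^2h^{4-j}Y&&(0\le j\le2),\\ \|D^j[(d_2,d_3)-(h^3Y,0)]\|&\lesssim(\beta+\delta)\,h^{3-j}Y&&(0\le j\le1).\end{aligned}\tag{27}$$

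Take two families with large rates $N_1<N_2$ and amplitudes $W_1$ and $W_2$, where $W_1$ is even in $c$. A subscript $i=1,2$ on an operator now refers to the rate $N_i$. Put $\vartheta=1-N_1/N_2$, and define by the binomial series

$$\mathcal T=(N_2/N_1)^{1/2}\,(1-\vartheta I_2^1)^{1/2}.$$

The Laplace transform of $\gamma_\nu$ is $(1+p/N)^{-\nu}$, so $I_2^{1/2}=I_1^{1/2}\mathcal T$. By (25), the moments of the two families add up to $(d_1,d_2,d_3)$ if

$$\begin{aligned}\mathcal B_1W_1+(N_1/N_2)^2\,\mathcal T^3\mathcal B_2W_2&=N_1^2I_1^{1/2}\Lambda_1^2d_1,\\ \mathcal C_2W_2+\mathcal T^{-1}\mathcal C_1W_1&=I_2^{1/2}\Lambda_2(d_2,d_3).\end{aligned}\tag{28}$$

To check this, apply $N_1^{-2}I_1^{3/2}$ to the first line and $I_2^{1/2}$ to the second.

Since $Dh=1-h$, for large rates we have

$$\begin{aligned}\Lambda_1^2P&=\beta Y\Big[h^4+\frac{8h^3}{N_1}+\frac{12h^2}{N_1^2}+O\Big(\frac{h^4}{N_1}+\frac{h^3}{N_1^2}\Big)\Big]\asymp\beta Yh^2(h+N_1^{-1})^2,\\ \Lambda_2(h^3Y)&=Y\Big[h^3+\frac{3h^2}{N_2}+O\Big(\frac{h^3}{N_2}\Big)\Big]\asymp Yh^2(h+N_2^{-1}).\end{aligned}\tag{29}$$

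The weights

$$\omega_1=N_1^2I_1^{1/2}\Lambda_1^2P,\qquad\omega_2=I_2^{1/2}\Lambda_2(h^3Y)$$

are therefore positive for $\xi>0$. We take $W_i$ continuous in $\xi$. We measure $W_i$, and line $i$ of (28), in the norm $\sup_\xi\|\cdot\|/\omega_i$. Four estimates are needed.

(1) *Diagonal terms.* Each function $\varphi$ in (29) obeys $\varphi(\xi-u)\lesssim e^{Cu}\varphi(\xi)$. Convolution with $(1+u)e^{-N_iu}$ therefore maps it to $O(N_i^{-1})\varphi$. The same is true of $\omega_i$, because convolutions commute. By (26), $\mathcal B_i-\varpi A_0$ and $\mathcal C_i-\mathbf A$ have norm $O(N_i^{-1}+\delta)$ for the weight $\omega_i$.

(2) *Right-hand sides.* By (27) and (29), they equal $\omega_1[1+O(\delta^2/\beta)]$ and $\omega_2[(1,0)+O(\beta+\delta)]$.

(3) *Family 1 in the second line.* The operator $\mathcal T^{-1}$ preserves positivity, since $(1-x)^{-1/2}$ has positive Taylor coefficients. Also

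$$\mathcal T^{-1}\omega_1=N_1^2\,I_2^{1/2}\Lambda_2\Lambda_1P,\qquad|\Lambda_2\Lambda_1P|\lesssim\beta Yh^2(h+N_2^{-1}).$$

Hence $\mathcal T^{-1}\omega_1\lesssim N_1^2\beta\,\omega_2$, and this coupling has norm $O(N_1^2\beta)$.

(4) *Family 2 in the first line.* Let $\omega_0=Yh^{5/2}$. Since $D\omega_0\ge-C\omega_0$, we have $I_2^1\omega_0\le\omega_0N_2/(N_2-C)$. Thus $\vartheta I_2^1\omega_0\le\omega_0$ once $N_1\ge C$. The Taylor coefficients of $(1-x)^{1/2}$ have absolute sum $2$, so $\mathcal T$ has norm at most $2(N_2/N_1)^{1/2}$ for the weight $\omega_0$.

Each function $\varphi$ in (29) also satisfies $I_i^{1/2}\varphi\asymp\varphi\min(1,\sqrt{N_i\xi})$. The upper bound follows from the growth estimate in (1). The lower bound follows by keeping only $u\le\min(\xi/2,1/N_i)$ in the integral. Consequently $\omega_2\lesssim\omega_0\lesssim\omega_1/\beta$, and this coupling has norm $O(\beta^{-1}\sqrt{N_1/N_2})$.

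System (28) is thus a perturbation of the boundedly invertible system

$$\varpi A_0W_1=\omega_1,\qquad\mathbf AW_2=(\omega_2,0),$$

whose solution is $W_1=\omega_1/\varpi$ and $W_2=2\omega_2$. The size of the perturbation is

$$O\Big(\frac1{N_1}+N_1^2\beta+\delta+\frac{\delta^2}\beta+\frac1\beta\sqrt{\frac{N_1}{N_2}}\Big).$$

Choose $N_1$ large, then $\beta_0$ and $\delta_0$ small, and finally $N_2$ large depending on $\beta$. The Neumann series then converges to an exact solution of (28) with

$$\|\varpi W_1/\omega_1-1\|_{\mathcal A}\le\tfrac12,\qquad\|W_2/(2\omega_2)-1\|_{\mathcal A}\le\tfrac12$$

for every $\xi>0$. Both amplitudes are therefore positive for $-1\le c\le1$. The sum $f$ of the two families is nonnegative and reproduces $T^{11}$, $T^{22}$ and $T^{03}$ in (15).

### E. The remaining components

The moments $T^{00}$ and $T^{33}$ of $f$ are integrals of the same type as $T^{22}$. Their integrands are controlled in the same way, because $|c|\le\sqrt s$. They are thus locally bounded, and $f$ is locally integrable.

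The stress tensor of $f$ is conserved, as a distribution, by the Vlasov equation. The tensor (15) is conserved by the Bianchi identity. Their difference has the form $\tau=\tau_0\,e_0\otimes e_0+\tau_3\,e_3\otimes e_3$. Its conservation reduces to $\tau^{\mu\nu}\partial_rg_{\mu\nu}=\tau^{\mu\nu}\partial_\theta g_{\mu\nu}=0$, that is,

$$\tau_0\,\partial_r\ln\frac\Delta\Sigma=\tau_3\,\partial_r\ln\Sigma,\qquad\tau_0\,\partial_\theta\ln\Sigma=\tau_3\,\partial_\theta\ln\frac s\Sigma.$$

Away from the axis and the equator, the second equation gives $\tau_3=-a^2s\,\tau_0/X$. The first then becomes $\tau_0\,D(\Delta/X)=0$. But

$$D\frac\Delta X=\frac{r^2DF}{X}-\frac{2a^2r^2(1-F)}{X^2}=DF\,[1+O(\delta^2)]>0.$$

Hence $\tau=0$ for $r\ge r_0$. Both tensors vanish for $r<r_0$. This proves the Theorem. ∎

## VI. BH properties

Since $U$ is bounded, $m/r\to0$ at infinity, and $F$ tends to

$$F_\infty=\exp\int_{r_0}^\infty\frac{8\pi r(\rho+p_r)}{1-2m/r}\,dr>1.\tag{30}$$

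With the time coordinate $\sqrt{F_\infty}\,t$, the Cartesian components of the metric tend to the Minkowski values. The fall-off is slower than for an isolated body, because the enclosed mass keeps growing.

**Event horizon.** The function $\Delta$ vanishes only in the cavity, at $r_\pm=M\pm\sqrt{M^2-a^2}$. Outgoing principal null rays escape from every point with $r>r_+$. The event horizon is therefore $r=r_+$, with the Kerr geometry and area $8\pi Mr_+$. The growth of the horizon reported in [4] does not occur in these solutions. The spike only redshifts the horizon, whose angular velocity seen from infinity is $a/(2Mr_+\sqrt{F_\infty})$.

**Stationary limit surfaces and ergosphere.** We have $g_{tt}=-(r^2F+z)/\Sigma$, which is negative for $r>2M$. The stationary limit surfaces are $r=M\pm\sqrt{M^2-a^2\cos^2\theta}$, as in Kerr, and the spike contains no ergoregion.

**Singularity structure.** The metric is regular throughout the spike. The only curvature singularity is the Kerr ring inside the cavity.

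**Shadow.** For photons, $R=(XE-aL)^2-\Delta\mathcal K$. A ray that crosses $r=4M$ has $|L|\lesssim ME$. For such a ray and $r\ge r_0$,

$$D\ln\frac{XE-aL}{\sqrt\Delta}\ge1-V^2-O(\delta)>0.$$

So if $R>0$ at $r_0$, the ray has no turning point in the spike. The same argument applies to Kerr itself, and the captured values of $(L/E,\mathcal K/E^2)$ are thus the same in both space-times.

A distant observer $e_0$ sees the ray at the screen position

$$\frac{r\,(w^3,w^2)}{w^0}\to\frac{\sqrt{F_\infty}}{E}\Big(\frac{L-aEs}{\sin\theta},\ \pm\sqrt\Theta\Big).$$

The shadow is the Kerr shadow dilated by $\sqrt{F_\infty}$. Shen et al. found this dilation for their effective metric [13]. Here it holds for a collisionless source.

## VII. Summary

We have replaced the approximate rotating metric of [4] by an exact solution with particle DM. The results are as follows.

(1) The explicit metric (13) solves the Einstein–Vlasov system with a nonnegative distribution function, obtained from a convergent series. The density profile is prescribed, and its self-gravity need not be weak.

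(2) For the GS slopes, every spin $|a|\le M$ is allowed if the inner edge is far enough out. The GS edge $r_0=8M$ is allowed for a nonzero range of spins.

(3) For power-law spikes, $8/3$ is the sharp upper limit on the slope within this family of rotating metrics.

(4) The horizon, ergosphere and singularity are those of Kerr. The spike changes the horizon's angular velocity and the shadow only through the redshift (30).

The result has limits. We have not evaluated $\beta_0$ and $\delta_0$, so we do not claim rapid spin at $r_0=8M$. The edge $r_0=4M$ of [2] is not covered. The total mass of the rotating solutions is infinite, as it is for the profile (1) itself. The distribution function favors nearly spherical orbits and is not the one produced by adiabatic growth. Its stability remains open.

## Appendix: Einstein tensor

Take $a>0$. The case $a<0$ follows by reflecting $\phi$, and $a=0$ by continuity. Put $dx=dr/\lambda$, $q=a\cos\theta$ and $Z=a^2-q^2$, and let a prime denote $\partial_x$. The metric (13) is the sum of $\Sigma(dx^2/\Delta+dq^2/Z)$ and a $(t,\phi)$ block $\hat g$, with $\det\hat g\propto-\Delta Z$. With $\mathsf J_i=\hat g^{-1}\partial_i\hat g$, the nonzero blocks of the Ricci tensor are

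$$\begin{aligned}{\rm Ric}_{ij}&={\rm Ric}^{(2)}_{ij}-\tfrac12\nabla_i\nabla_j\ln(\Delta Z)-\tfrac14{\rm tr}\,\mathsf J_i\mathsf J_j,\\ {\rm Ric}^a{}_b&=-\frac{1}{2\Sigma}\big[\partial_x(\Delta\mathsf J_x)+\partial_q(Z\mathsf J_q)\big]^a{}_b.\end{aligned}$$

The derivatives in the second line act on coordinate components. In the frame $(e_0,e_3)$,

$$\mathsf J_x=\frac1\Sigma\begin{pmatrix}\Sigma\Delta'/\Delta-\Sigma'&-\Sigma'\sqrt{Z/\Delta}\\ \Sigma'\sqrt{Z/\Delta}&\Sigma'\end{pmatrix},\qquad\mathsf J_q=\frac{2q}\Sigma\begin{pmatrix}1&\sqrt{\Delta/Z}\\-\sqrt{\Delta/Z}&-1-\Sigma/Z\end{pmatrix}.$$

Let $\mathcal N=\Sigma'^2+4q^2$. These formulas give $T^{12}=0$ and

$$\begin{aligned}8\pi T^{11}&=-\frac1\Sigma+\frac{\Delta'\Sigma'+4q^2}{2\Sigma^2}-\frac{(\Delta-Z)\mathcal N}{4\Sigma^3},&8\pi(T^{11}+T^{22})&=\frac{\Delta''-2}{2\Sigma},\\ 8\pi(T^{00}+T^{11})&=\frac{\Delta(\mathcal N-2\Sigma\Sigma'')}{2\Sigma^3},&8\pi(T^{22}-T^{33})&=\frac{Z(\mathcal N-4\Sigma)}{2\Sigma^3},\\ 8\pi T^{03}&=\frac{\sqrt{\Delta Z}\,(\Sigma''-2)}{2\Sigma^2}.\end{aligned}$$

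Now substitute

$$\begin{gathered}\Sigma''=2-2\eta-D\eta,\qquad\mathcal N=4(\Sigma-\eta r^2),\\ \Delta-Z=\Sigma-r^2(1-F),\qquad\Delta'\Sigma'=2r^2(1+P+\lambda^2F).\end{gathered}$$

Since $\Delta''$ does not depend on $a$, the static case gives $\Delta''-2=16\pi r^2(p_r+p_t)$. This yields (15).

## References

[1] P. Gondolo and J. Silk, Phys. Rev. Lett. **83**, 1719 (1999).

[2] L. Sadeghian, F. Ferrer and C. M. Will, Phys. Rev. D **88**, 063522 (2013).

[3] F. Ferrer, A. Medeiros da Rosa and C. M. Will, Phys. Rev. D **96**, 083014 (2017).

[4] Z. Xu et al., *Deformed black hole immersed in dark matter spike*, arXiv:2104.13158.

[5] S. V. Bolokhov, Eur. Phys. J. C **86**, 576 (2026), arXiv:2512.06930.

[6] S. Nampalliwar et al., arXiv:2103.12439.

[7] R. G. Daghigh and G. Kunstatter, arXiv:2206.04195.

[8] V. Cardoso, K. Destounis, F. Duque, R. Panosso Macedo and A. Maselli, Phys. Rev. D **105**, L061501 (2022).

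[9] K. Maeda, V. Cardoso and A. Wang, Phys. Rev. D **111**, 044060 (2025).

[10] P. G. S. Fernandes and V. Cardoso, Phys. Rev. Lett. **135**, 211403 (2025).

[11] R.-H. Yue, Y.-Q. Zhao and W.-L. Qian, arXiv:2605.15330.

[12] M. Fathi, arXiv:2612.45501.

[13] S.-F. Shen, W.-L. Qian, K. Lin, X.-M. Kuang, D. Wen and R.-H. Yue, arXiv:2612.47976.

[14] F. E. Jabiri, arXiv:2202.10245.

[15] W. Xiong, P.-C. Li and B. Chen, arXiv:2611.11380.

[16] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[17] G. G. Kuzmin, Astron. Zh. **33**, 27 (1956); J. L. Bishop, Astrophys. J. **322**, 618 (1987); H. Dejonghe and T. de Zeeuw, Astrophys. J. **333**, 90 (1988).

[18] H. Andréasson, Living Rev. Relativ. **14**, 4 (2011).
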